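\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Greedy Merging for Min Max Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Davies, Moseley, and Newman that Min Max correlation clustering on complete graphs has a combinatorial $40$-approximation running in matrix multiplication time. The proof gives the factor $4$. Starting from singletons, our algorithm repeatedly takes a vertex with the most disagreements and merges its cluster with that of the outside vertex sharing the most positive neighbors with it. One chain of inequalities shows that the clustering is $4$-approximate just before the first merge that is inconsistent with a fixed optimal solution. The same argument gives faster algorithms for sparse graphs and via sampling.
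\end{abstract}

\section{Introduction}

An instance of correlation clustering is a complete graph on $n$ vertices whose edges carry signs, with $+$ marking similar pairs and $-$ marking dissimilar pairs \cite{BBC04}. A partition of the vertices into clusters \emph{disagrees} with each positive edge that it cuts and each negative edge that it leaves uncut. The \emph{Min Max} objective, proposed by Puleo and Milenkovic \cite{PM16}, asks for a partition in which the largest number of disagreements at any one vertex is as small as possible.

The early algorithms for this objective solve a linear program. Davies, Moseley, and Newman \cite{DMN23} were the first to avoid doing so, and their main theorem is a $40$-approximation in matrix multiplication time. To prove it, they write down a fractional solution, verify its triangle inequality, bound its cost by a charging argument, and invoke the rounding theorem of \cite{KMZ19}. Later proofs are shorter and give better factors \cite{HIA24,CRS25}. They separate the vertices by degree and reconstruct the optimal solution on those of high degree. This leaves a natural question: is even that much structure needed?

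\subsection{Our contributions}

We show that it is not. A greedy rule with no parameters suffices, and only one of its steps has to be analyzed. Write $O(n^\omega)$ for the time to multiply two $n\times n$ matrices.

\begin{theorem}\label{thm:main}
Min Max correlation clustering on complete graphs admits a deterministic $4$-approximation with run-time $O(n^\omega)$.
\end{theorem}

This contains Theorem 1 of \cite{DMN23}, and the proof uses no outside results. If the positive degrees are small, the matrix product can be skipped.

\begin{corollary}\label{cor:sparse}
If the input consists of lists of positive neighbors, each of length at most $\Delta$, then a $4$-approximation can be found deterministically in time $O(n\Delta^2)$.
\end{corollary}

On dense graphs, random samples can take the place of the matrix product.

\begin{theorem}\label{thm:sampling}
For $0<\eps\le 1$, a randomized algorithm with run-time $O(n^2\log n/\eps^2)$ returns a $(4+\eps)$-approximation with probability at least $1-2/n^2$.
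\end{theorem}

The last two statements contain the remaining guarantees of \cite{DMN23}, their Corollary 1 and Theorem 2. Neither is needed for Theorem \ref{thm:main}.

\subsection{Related work}

Puleo and Milenkovic \cite{PM16} proved that the problem is \textsf{NP}-hard and obtained the factor $48$ by LP rounding. Charikar, Gupta, and Schwartz \cite{CGS17} lowered the factor to $7$, and Kalhan, Makarychev, and Zhou \cite{KMZ19} lowered it to $5$.

The closest work to ours, and the simplest earlier proof we know, is the $4$-approximation of Heidrich, Irmai, and Andres \cite{HIA24}. Their proof has three stages. They first bound the intersections and symmetric differences of neighborhoods in terms of the optimal value. From this they derive a formula for the optimal cluster of any vertex whose degree exceeds four times that value. Finally, they build clusters by this formula, test each one for overlap and for cost, and show that a failed test certifies the approximation. We keep a version of the first stage: Proposition \ref{prop:common}(a) is theirs, and Proposition \ref{prop:common}(b) is a variant of their bound on symmetric differences. Both observations have precursors in \cite{DMN23}. The other two stages are replaced by the single comparison in Lemma \ref{lem:first}, so we need no degree threshold, recovery formula, tests, or certificate.

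The merge rule also owes much to \cite{HIA24}. That paper post-processes its $4$-approximation with a heuristic that joins the cluster of a worst vertex to that of a similar neighbor, rejecting joins that cost too much. No approximation guarantee is proved there for the joining itself. Our algorithm can be viewed as this heuristic started from singletons, with non-neighbors allowed and no join rejected. What we add is the argument that this rule alone is a $4$-approximation.

The best known factor is $3$, due to Cao, Roche, and Su \cite{CRS25}, who also obtain $3+\eps$ in nearly linear time. They search for the optimal value, cluster the vertices of high degree, and prove a structural theorem to place the rest. We do not improve on their factor.

\section{Notation and Preliminaries}

Following \cite{DMN23}, we give every vertex a positive self-loop, which is never a disagreement. Let $V$ be the vertex set, and let $N_u^+$ be the set of positive neighbors of $u$, so that $u\in N_u^+$. The number of common positive neighbors of $u$ and $v$ is
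\[
m_{uv}=|N_u^+\cap N_v^+|.
\]
For a clustering $P$, let $P(u)$ be the cluster containing $u$. The number of disagreements at $u$ and the objective value are
\[
y_P(u)=|N_u^+\sd P(u)| \qquad\text{and}\qquad \cost(P)=\max_{u\in V}y_P(u),
\]
where $\sd$ denotes symmetric difference.

Fix an optimal clustering $C$, with cost $\OPT$, and put $D_u=N_u^+\sd C(u)$. Thus $|D_u|\le\OPT$ for every $u$. We say that $P$ \emph{refines} $C$ if $P(u)\subseteq C(u)$ for every $u$.

\section{Technical Overview}

The algorithm merges until one cluster remains, and returns the best clustering it has seen. Ties are broken arbitrarily.

\begin{algorithm}[Greedy merging]\label{alg}\leavevmode
\begin{enumerate}
\item Let $P_1$ be the clustering into singletons.
\item \textbf{for} $t=1,\dots,n-1$
\begin{itemize}
\item Choose $u_t\in V$ maximizing $y_{P_t}(u_t)$.
\item Choose $v_t\in V\setminus P_t(u_t)$ maximizing $m_{u_tv_t}$.
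\item Merge the clusters of $u_t$ and $v_t$ to obtain $P_{t+1}$.
\end{itemize}
\item Return a clustering of least cost among $P_1,\dots,P_n$.
\end{enumerate}
\end{algorithm}

The analysis looks at the algorithm's first mistake, meaning the first merge across two clusters of $C$. At that moment, either the worst vertex already has its whole optimal cluster, or it has ranked a wrong partner at least as high as a correct one. Either way, it can have only a few disagreements.

\section{Properties of Greedy Merging}

Section \ref{sec:cost} establishes the approximation factor, and Section \ref{sec:complete} supplies the run-times.

\subsection{Bounding the cost}\label{sec:cost}

\begin{proposition}\label{prop:common}
Let $u\in V$.
\begin{enumerate}
\item[(a)] If $v\notin C(u)$, then $m_{uv}\le 2\cdot\OPT$.
\item[(b)] If $w\in C(u)$, then $|N_u^+\cup C(u)|\le m_{uw}+2\cdot\OPT$.
\end{enumerate}
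\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:common}]
(a) Outside $D_u\cup D_v$, the sets $N_u^+$ and $N_v^+$ coincide with the disjoint sets $C(u)$ and $C(v)$. Hence $N_u^+\cap N_v^+\subseteq D_u\cup D_v$.

(b) Outside $D_u\cup D_w$, the sets $N_u^+$ and $N_w^+$ both coincide with $C(u)$. Hence $N_u^+\cup C(u)\subseteq (N_u^+\cap N_w^+)\cup D_u\cup D_w$.
\end{proof}

\begin{lemma}\label{lem:first}
The last clustering $P_t$ that refines $C$ has cost at most $4\cdot\OPT$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:first}]
Such a $t$ exists because $P_1$ refines $C$. If $t=n$, then $P_t=\{V\}=C$. So suppose $t<n$, and write $u=u_t$ and $v=v_t$. Then $\cost(P_t)=|N_u^+\sd P_t(u)|$, and $v\notin C(u)$ because $P_{t+1}$ does not refine $C$.

If $P_t(u)=C(u)$, the cost is at most $\OPT$. Otherwise, take $w\in C(u)\setminus P_t(u)$. The algorithm chose $v$ when $w$ was available, so $m_{uw}\le m_{uv}$. Therefore
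\begin{equation}\label{eq:chain}
\cost(P_t)\;\le\;|N_u^+\cup C(u)|\;\le\; m_{uw}+2\cdot\OPT\;\le\; m_{uv}+2\cdot\OPT\;\le\;4\cdot\OPT.
\end{equation}
The first inequality uses $P_t(u)\subseteq C(u)$, the second is Proposition \ref{prop:common}(b), and the last is Proposition \ref{prop:common}(a).
\end{proof}

\subsection{Finishing the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:sparse}}\label{sec:complete}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:first}, Algorithm \ref{alg} is a $4$-approximation. Squaring the adjacency matrix of the positive edges, loops included, gives all the $m_{uv}$ in time $O(n^\omega)$.

The rest takes time $O(n^2)$. In each iteration, $O(n)$ time suffices to choose $u_t$ and $v_t$, relabel the merged cluster, and save the clustering if it is the best so far. The counts $y_{P_t}(u)$ start at $|N_u^+|-1$. A merge affects only the edges between the two merged clusters, and each such edge changes the counts of its endpoints by $-1$ if it is positive and by $+1$ if it is negative. Over the whole run, each edge is handled at most once.
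\end{proof}

For sparse graphs, we stop early and compute the $m_{uv}$ on demand.

\begin{proof}[Proof of Corollary \ref{cor:sparse}]
The singletons show that $\OPT\le\Delta$, so $|C(u)|\le|N_u^+|+\OPT\le2\Delta$ for every $u$. We may therefore leave the loop as soon as a merge would create a cluster with more than $2\Delta$ vertices, since the clustering of Lemma \ref{lem:first} has been reached by then.

Each iteration now takes time $O(\Delta^2)$. All counts lie in $\{0,\dots,3\Delta\}$, so if we keep the vertices in buckets by count, we find $u_t$ in time $O(\Delta)$. Listing the at most $\Delta^2$ positive walks of length two from $u_t$ gives every nonzero $m_{u_tv}$. If no such walk ends outside $P_t(u_t)$, then any outside vertex can serve as $v_t$, and we find one by inspecting at most $2\Delta+1$ vertices. The merge affects at most $\Delta^2$ edges, whose signs can be read from the lists in time $O(\Delta^2)$. Instead of saving clusterings, we record the merges and replay them up to the best index at the end.
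\end{proof}

\section{Faster Merging via Sampling}

The algorithm only compares values $m_{uv}$ that have the same $u$, so it is enough to know them up to a small fraction of $|N_u^+|$. We use Hoeffding's inequality \cite{Hoe63}: the average of $k$ independent random variables with values in $[0,1]$ differs from its mean by more than $\delta$ with probability at most $2e^{-2k\delta^2}$.

\begin{proof}[Proof of Theorem \ref{thm:sampling}]
Assume $n\ge2$, and set $\delta=\eps/10$ and $k=\lceil 2\ln n/\delta^2\rceil$. For each $u$, draw $k$ independent uniform samples from $N_u^+$. Let $\widetilde m_{uv}$ be $|N_u^+|$ times the fraction of these samples lying in $N_v^+$. Run Algorithm \ref{alg} with $\widetilde m$ in place of $m$, keeping the disagreement counts exact. This takes time $O(n^2k)=O(n^2\log n/\eps^2)$.

By Hoeffding's inequality and a union bound, with probability at least $1-2/n^2$ we have $|\widetilde m_{uv}-m_{uv}|\le\delta|N_u^+|$ for all ordered pairs $(u,v)$. On this event, the only change in the proof of Lemma \ref{lem:first} is that $m_{uw}\le m_{uv}$ becomes $m_{uw}\le m_{uv}+2\delta|N_u^+|$. With $s=|N_u^+\cup C(u)|$, the chain \eqref{eq:chain} then gives $\cost(P_t)\le s\le4\cdot\OPT+2\delta s$. Since $\eps\le1$,
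\[
\cost(P_t)\le\frac{4\cdot\OPT}{1-\eps/5}\le(4+\eps)\cdot\OPT.\qedhere
\]
\end{proof}

\section{Conclusion}

All three approximation guarantees of \cite{DMN23} follow from examining the first mistake of one greedy rule. The argument ignores every later merge, and it uses only one of the correct partners that the worst vertex passed over. It would be interesting to know whether a different merge rule reaches the factor $3$ of \cite{CRS25}, or a smaller one, with an equally short analysis.

\begin{thebibliography}{9}

\bibitem{BBC04}
N. Bansal, A. Blum, and S. Chawla. Correlation clustering. \emph{Machine Learning} 56 (2004), 89--113.

\bibitem{CRS25}
N. Cao, S. Roche, and H.-H. Su. Min-max correlation clustering via neighborhood similarity. In \emph{ESA} 2025, LIPIcs 351, article 41. arXiv:2502.12519.

\bibitem{CGS17}
M. Charikar, N. Gupta, and R. Schwartz. Local guarantees in graph cuts and clustering. In \emph{IPCO} 2017.

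\bibitem{DMN23}
S. Davies, B. Moseley, and H. Newman. Fast combinatorial algorithms for min max correlation clustering. In \emph{ICML} 2023, PMLR 202, 7205--7230. Statement numbers refer to arXiv:2301.13079.

\bibitem{HIA24}
H. Heidrich, J. Irmai, and B. Andres. A 4-approximation algorithm for min max correlation clustering. In \emph{AISTATS} 2024, PMLR 238, 1945--1953. arXiv:2310.09196.

\bibitem{Hoe63}
W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58 (1963), 13--30.

\bibitem{KMZ19}
S. Kalhan, K. Makarychev, and T. Zhou. Correlation clustering with local objectives. In \emph{NeurIPS} 2019. arXiv:1902.10829.

\bibitem{PM16}
G. J. Puleo and O. Milenkovic. Correlation clustering and biclustering with locally bounded errors. In \emph{ICML} 2016. arXiv:1506.08189.

\end{thebibliography}

\end{document}
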